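\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\pr}{\partial}
\newcommand{\bp}{\boxplus}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\CC}{{\mathcal C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mesh}{mesh}

\begin{document}
\title{Horn polytopes and the heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Horn polytope of two real-rooted polynomials moving by the
heat flow is a concave function of time. We deduce the Leake--Ryder conjecture
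on the roots of $p\bp q\bp r$, for all Horn triples and all $r$, when $p$ and
$q$ are close to Hermite polynomials. In particular, the conjecture holds for
all but finitely many pairs of convolution powers of any real-rooted $p$ and
$q$. The general case remains open.
\end{abstract}
\maketitle

\section{Introduction}
Let $\PP_n$ be the set of monic real-rooted polynomials of degree $n$ in a
variable $z$, and let $\pr=d/dz$. The {\it finite free convolution} of
$p,q\in\PP_n$ is the polynomial
\[
(p\bp q)(z)=\frac1{n!}\sum_{j=0}^n p^{(n-j)}(0)\,q^{(j)}(z).
\]
This operation is commutative and associative, with unit $z^n$. By a theorem of
Walsh \cite{W}, $p\bp q$ belongs to $\PP_n$.

For $p\in\PP_n$, let $\la(p)\in\R^n$ be the vector of its roots in
nonincreasing order. For a Hermitian $n\times n$ matrix $X$, let $\la(X)$ be
the vector of its eigenvalues in the same order. We write $[k]=\{1,\dots,k\}$,
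and $x_I=\sum_{i\in I}x_i$ for $x\in\R^n$, $I\subset[n]$. Subsets
$I,J,K\subset[n]$ form a {\it Horn triple} $(I,J,K)$ if
\begin{equation}\label{horn}
\la_I(X+Y)\le\la_J(X)+\la_K(Y)
\end{equation}
for all Hermitian $X,Y$.

Leake and Ryder \cite[Conjecture 2.3]{LR} conjectured that
\begin{equation}\label{conj}
\la_I(p\bp q\bp r)+\la_I(r)\ \le\ \la_J(p\bp r)+\la_K(q\bp r)
\end{equation}
for every Horn triple and all $p,q,r\in\PP_n$.

\medskip

The conjecture can be restated geometrically. The {\it Horn polytope} of two
nonincreasing vectors $x,y\in\R^n$ is the set
\[
\Pi(x,y)=\{\,\la(X+Y)\ |\ \la(X)=x,\ \la(Y)=y\,\}.
\]
Among nonincreasing vectors it is cut out by the trace condition and
inequalities \eqref{horn}, see \cite{K}, \cite{KT}, \cite{F}. So \eqref{conj}
says that $\la(p\bp q\bp r)+\la(r)$ lies in the Horn polytope of $\la(p\bp r)$
and $\la(q\bp r)$. The analogous statement for sums of three Hermitian matrices
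is false, even for diagonal ones.

\medskip

Two cases of \eqref{conj} are established in \cite{LR}. The first is $r=z^n$,
with an arbitrary Horn triple. It rests on Gurvits' extension of \eqref{horn}
to hyperbolic polynomials \cite{G}. The second is $I=J=K=\{1\}$, with arbitrary
$p,q,r$. It contains the bound of Marcus, Spielman and Srivastava for the
largest root \cite{MSS}, and the conjecture was proposed as an extension of
that bound to the interior roots. More recent inequalities for the convolution
concern entropy and Fisher information \cite{GSS}, or values and extreme roots
\cite{KSY}. We have not found further cases of \eqref{conj} in the literature.

\medskip

Let $H_t=\exp(-t\pr^2/2)$. For $t>0$, the polynomial $h_t=H_tz^n$ is a rescaled
Hermite polynomial, and $h_t\bp r=H_tr$. Our first result is that
\begin{equation}\label{new}
\Pi\bigl(\la(p\bp q\bp r),\la(r)\bigr)\ \subset\
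\Pi\bigl(\la(p\bp r),\la(q\bp r)\bigr)
\end{equation}
for $p=h_a$, $q=h_b$ and all $r\in\PP_n$, $a,b>0$. This is more than the
conjecture predicts, since \eqref{conj} concerns only one vertex of the
polytope on the left.

Our second result, Theorem \ref{near}, is that \eqref{conj} holds for all Horn
triples and all $r$ whenever $p$ and $q$ are close to $h_1$ up to shifts and
dilations. The required closeness depends only on $n$. The polynomial $q$ may
even be arbitrary if its roots are much less spread than those of $p$. It
follows that for any $p,q\in\PP_n$ the conjecture is true for all but finitely
many pairs of convolution powers $p^{\bp M},q^{\bp N}$, simultaneously for all
$r$, see Corollary \ref{powers}.

We do not prove \eqref{conj} for arbitrary $p$ and $q$.

\medskip

Our proof of \eqref{new} does not use the list of Horn triples. The roots of
$H_tr$ move as Calogero--Moser particles which attract each other \cite{C}. We
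show that the Horn polytope of any two such systems is concave in time. On the
boundary of the polytope, the normal component of the force is expressed by
traces of functions of the operators $(\operatorname{ad}X)^{-1}$ and
$(\operatorname{ad}Y)^{-1}$ on certain spaces of matrices. The second variation
shows that the sum of these two operators is nonnegative, and this determines
the sign of the normal component. The study of the boundary by first and second
variations goes back to Horn \cite{H}.

\medskip

Section \ref{poly sec} contains the concavity theorem and the case of Hermite
polynomials. In Section \ref{conv sec} we pass to nearby polynomials and to
convolution powers.

\section{Polytopes}\label{poly sec}
\subsection{The concavity theorem}
Let $\CC=\{x\in\R^n\ |\ x_1\ge\dots\ge x_n\}$. A vector $x\in\CC$ is called
{\it regular} if its coordinates are distinct. We denote the standard scalar
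product on $\R^n$ by $\langle\,,\rangle$.

We need one fact about Horn polytopes, see \cite{K}, \cite{KT}, \cite{F}: the
set
\begin{equation}\label{cone}
\{\,(x,y,w)\in\CC^3\ |\ w\in\Pi(x,y)\,\}
\end{equation}
is convex.

Fix an odd strictly increasing function $g:\R\to\R$. For a regular $x$, define
$F(x)\in\R^n$ by
\[
F_i(x)=\sum_{j\ne i}g\Bigl(\frac1{x_i-x_j}\Bigr).
\]
A continuous map $x:[0,T]\to\CC$ is called a {\it trajectory} if on $(0,T)$ it
is twice continuously differentiable, takes regular values, and satisfies
\[
\ddot x=-F(x).
\]
Thus the coordinates attract each other with a force decreasing with the
distance. If $x(t)$ is a trajectory, then so is $x(T-t)$.

\begin{theorem}\label{main}
Let $x,y:[0,T]\to\CC$ be trajectories and $\Pi_t=\Pi(x(t),y(t))$. Then
\[
(1-\theta)\,\Pi_{t_0}+\theta\,\Pi_{t_1}\ \subset\
\Pi_{(1-\theta)t_0+\theta t_1}
\]
for all $t_0,t_1\in[0,T]$ and $\theta\in[0,1]$, where the left side is a
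Minkowski sum.
\end{theorem}

The proof is given in Section \ref{proof}.

\subsection{The heat flow}
Let $r\in\PP_n$, $f=H_tr$ and $x(t)=\la(f)$. It is classical that $x(t)$ is
regular for $t>0$, see also Lemma \ref{mesh} below. Differentiating the
equation $f(x_i)=0$ with respect to $t$ gives
\begin{equation}\label{velocity}
\dot x_i=\frac{f''(x_i)}{2f'(x_i)}=\sum_{j\ne i}\frac1{x_{ij}},
\qquad x_{ij}=x_i-x_j.
\end{equation}
Hence $\dot x_i-\dot x_j=2/x_{ij}-\sum_{l\ne i,j}x_{ij}/(x_{il}x_{jl})$ and
\begin{equation}\label{acceleration}
\ddot x_i=-\sum_{j\ne i}\frac2{x_{ij}^3}
+\sum_{j\ne i}\sum_{l\ne i,j}\frac1{x_{ij}x_{il}x_{jl}}
=-\sum_{j\ne i}\frac2{x_{ij}^3},
\end{equation}
because the terms of the double sum are antisymmetric in $j,l$. These equations
are well known, see \cite{C}. They show that $x(t)$ is a trajectory for
$g(w)=2w^3$.

\begin{cor}\label{inclusion}
For all $r\in\PP_n$ and $a,b\ge0$,
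\[
\Pi\bigl(\la(H_{a+b}r),\la(r)\bigr)\subset\Pi\bigl(\la(H_ar),\la(H_br)\bigr).
\]
\end{cor}
\begin{proof}
Let $T=a+b$. Apply Theorem \ref{main} to $x(t)=\la(H_tr)$ and $y(t)=x(T-t)$.
Since $\Pi_0=\Pi_T$, we get $\Pi_T\subset\Pi_a$.
\end{proof}

This is inclusion \eqref{new}.

\subsection{Inequalities for Hermite polynomials}
We first record some elementary properties of Horn triples.

\begin{lem}\label{triples}
Let $(I,J,K)$ be a Horn triple and $k=|I|$.
\begin{enumerate}
\item[(i)] We have $|J|=|K|=k$.
\item[(ii)] We have $x_J\ge x_I$ and $x_K\ge x_I$ for all $x\in\CC$. In
particular, $|J\cap[m]|\ge|I\cap[m]|$ and $|K\cap[m]|\ge|I\cap[m]|$ for all $m$.
\item[(iii)] If $J=I$, then $K=[k]$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i) take scalar matrices in \eqref{horn}. For (ii) take $Y=0$ or $X=0$.
For (iii) let $Y$ be the diagonal projection onto the coordinates in $I$, and
let $X$ be diagonal with $X_{ii}=-2i$. Then \eqref{horn} reads
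$k\le|K\cap[k]|$.
\end{proof}

If $k=0$ or $k=n$, then \eqref{conj} is an equality, because the sum of the
roots is additive under convolution. In all other cases the inequality for
Hermite polynomials is strict.

\begin{prop}\label{strict}
Let $(I,J,K)$ be a Horn triple with $0<|I|<n$. Then for all $r\in\PP_n$ and
$a,b>0$,
\[
\la_I(H_{a+b}r)+\la_I(r)<\la_J(H_ar)+\la_K(H_br).
\]
\end{prop}

\subsection{Proofs of Theorem \ref{main} and Proposition \ref{strict}}
\label{proof}
Both statements come from the following lemma.

\begin{lem}\label{key}
Let $X,Y$ be Hermitian matrices such that $x=\la(X)$ and $y=\la(Y)$ are
regular. Let $\xi,\eta\in\R^n$. Suppose that the function
\begin{equation}\label{variation}
V\ \mapsto\ \langle\xi,\la(X+V)\rangle+\langle\eta,\la(Y-V)\rangle
\end{equation}
on Hermitian matrices has a minimum at $V=0$. Then
\[
\langle\xi,F(x)\rangle+\langle\eta,F(y)\rangle\ge0.
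\]
The inequality is strict if $\la(X+Y)$ is regular and the coordinates of $\xi$
are not all equal.
\end{lem}
\begin{proof}
Choose orthonormal bases with $Xe_i=x_ie_i$ and $Yf_i=y_if_i$. Since the
eigenvalues are simple,
\[
\la_i(X+V)=x_i+e_i^*Ve_i+\sum_{j\ne i}\frac{|e_i^*Ve_j|^2}{x_i-x_j}
+O(\|V\|^3),
\]
and similarly for $Y-V$. The linear part of \eqref{variation} vanishes, so
\[
\sum_i\xi_i\,e_ie_i^*=\sum_i\eta_i\,f_if_i^*.
\]
Call this matrix $\Xi$. The quadratic part of \eqref{variation} is nonnegative:
\begin{equation}\label{second}
\sum_{\xi_i>\xi_j}\frac{\xi_i-\xi_j}{x_i-x_j}\,|e_i^*Ve_j|^2+
\sum_{\eta_i>\eta_j}\frac{\eta_i-\eta_j}{y_i-y_j}\,|f_i^*Vf_j|^2\ \ge\ 0.
\end{equation}

For $\mu>0$, let $L_\mu$ be the space of complex matrices $E$ with
$[\Xi,E]=\mu E$, equipped with the Hermitian product
$(E_1,E_2)=\tr E_1E_2^*$. It has two orthonormal bases,
\[
\{\,e_ie_j^*\ |\ \xi_i-\xi_j=\mu\,\}\qquad\text{and}\qquad
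\{\,f_if_j^*\ |\ \eta_i-\eta_j=\mu\,\}.
\]
Define operators on $L_\mu$ by $A_\mu E=[X,E]$ and $B_\mu E=[Y,E]$. The
operator $A_\mu$ is diagonal in the first basis, with eigenvalues $x_i-x_j$.
The operator $B_\mu$ is diagonal in the second basis, with eigenvalues
$y_i-y_j$. So both are self-adjoint and invertible.

Substitute $V=E+E^*$ with $E\in L_\mu$ into \eqref{second}. For $\xi_i>\xi_j$
we have $e_i^*E^*e_j=0$, while $e_i^*Ee_j=0$ unless $\xi_i-\xi_j=\mu$. The same
is true for $\eta$ and the vectors $f_i$. Therefore the left side of
\eqref{second} equals $\mu\,((A_\mu^{-1}+B_\mu^{-1})E,E)$, and
\begin{equation}\label{order}
A_\mu^{-1}\ \ge\ -B_\mu^{-1}.
\end{equation}
By the minimax principle, the ordered eigenvalues of $A_\mu^{-1}$ are at least
the corresponding eigenvalues of $-B_\mu^{-1}$. Since $g$ is odd and
increasing,
\begin{equation}\label{traces}
\tr g(A_\mu^{-1})+\tr g(B_\mu^{-1})\ge0.
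\end{equation}
On the other hand,
\[
\langle\xi,F(x)\rangle
=\sum_{\xi_i>\xi_j}(\xi_i-\xi_j)\,g\Bigl(\frac1{x_i-x_j}\Bigr)
=\sum_{\mu>0}\mu\,\tr g(A_\mu^{-1}),
\]
and likewise $\langle\eta,F(y)\rangle=\sum_{\mu>0}\mu\,\tr g(B_\mu^{-1})$.
This gives the inequality.

Suppose that equality holds and the coordinates of $\xi$ are not all equal.
Then $L_\mu\ne0$ for some $\mu>0$, and \eqref{traces} is an equality for this
$\mu$. As $g$ is strictly increasing, the two sides of \eqref{order} have the
same eigenvalues. Their difference is nonnegative and has trace zero, so
$A_\mu+B_\mu=0$. Thus $X+Y$ commutes with a nonzero nilpotent matrix
$e_ie_j^*\in L_\mu$. Hence $\la(X+Y)$ is not regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\zeta\in\R^n$. For $x',y'\in\CC$ set
\[
\sigma(x',y')=\max_{w\in\Pi(x',y')}\langle\zeta,w\rangle
=\max_{U\in U(n)}\langle\zeta,\la(\diag x'+U(\diag y')U^*)\rangle.
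\]
The function $\sigma$ is continuous. It is concave because the set
\eqref{cone} is convex. The sets $\Pi_t$ are compact and convex, so it suffices
to show, for every $\zeta$, that $\phi(t)=\sigma(x(t),y(t))$ is concave.

Let $s\in(0,T)$. The point $(x(s),y(s))$ is interior to $\CC^2$, so $\sigma$
has a supergradient $(\xi,\eta)$ there:
\begin{equation}\label{support}
\sigma(x',y')\le\phi(s)+\langle\xi,x'-x(s)\rangle+\langle\eta,y'-y(s)\rangle,
\qquad x',y'\in\CC.
\end{equation}
Choose $X,Y$ with $\la(X)=x(s)$, $\la(Y)=y(s)$ and
$\langle\zeta,\la(X+Y)\rangle=\phi(s)$. For every Hermitian $V$, the matrices
$X+V$ and $Y-V$ have sum $X+Y$, whence
$\sigma(\la(X+V),\la(Y-V))\ge\phi(s)$. Together with \eqref{support} this shows
that Lemma \ref{key} applies.

Let $\ell(t)$ be the right side of \eqref{support} at $x'=x(t)$, $y'=y(t)$.
Then
\[
\ell\ge\phi,\qquad \ell(s)=\phi(s),\qquad \ddot\ell(s)\le0,
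\]
where the last inequality is Lemma \ref{key}.

If $\phi$ were not concave, there would be $\alpha\in\R$ and $\delta>0$ such
that $\phi(t)-\alpha t-\delta t^2$ has a local minimum at some $s\in(0,T)$.
For the function $\ell$ attached to this $s$, the function
$\ell(t)-\alpha t-\delta t^2$ would also have a local minimum at $s$. But its
second derivative at $s$ is at most $-2\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{strict}]
Let $T=a+b$, $x(t)=\la(H_tr)$ and $w=x(0)+x(T)$. The vector $w$ is regular and
lies in $\Pi(x(T),x(0))$. By Corollary \ref{inclusion}, it lies in
$\Pi(x(t),x(T-t))$ for all $t\in[0,T]$. Hence
\[
\psi(t)=x_J(t)+x_K(T-t)-w_I\ \ge\ 0,\qquad 0\le t\le T.
\]
Suppose that $\psi(a)=0$. Choose $X,Y$ with $\la(X)=x(a)$, $\la(Y)=x(b)$ and
$\la(X+Y)=w$. Let $\xi,\eta$ be the indicator vectors of $J,K$. By
\eqref{horn}, the function \eqref{variation} is at least $w_I$, and it equals
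$w_I$ at $V=0$. The strict form of Lemma \ref{key} gives $\ddot\psi(a)<0$,
which is impossible at a minimum.
\end{proof}

\section{The Leake--Ryder conjecture near Hermite polynomials}\label{conv sec}
\subsection{Almost Gaussian polynomials}
Fix $n\ge2$. The letters $c,C$ denote positive constants which depend only on
$n$ and may change from line to line.

For $p\in\PP_n$ there are unique real numbers $u_1(p),\dots,u_n(p)$ such that
\[
p=\exp\Bigl(\sum_{j=1}^nu_j(p)\,\pr^j\Bigr)z^n.
\]
Up to normalization, they are the finite free cumulants of $p$, see \cite{M},
\cite{AP}. The convolution with $p$ is the operator
$\exp(\sum_ju_j(p)\pr^j)$. In particular, $u_j(p\bp q)=u_j(p)+u_j(q)$.

The mean of the roots of $p$ is $-u_1(p)$. We call $p$ {\it centered} if
$u_1(p)=0$. Set
\[
\tau(p)=-2u_2(p)=\frac1{n(n-1)}\sum_{i=1}^n\bigl(\la_i(p)+u_1(p)\bigr)^2.
\]
Then $\tau(h_t)=t$. For $j\ge2$, the cumulant $u_j$ is a shift invariant
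homogeneous polynomial of degree $j$ in the roots. Therefore
\begin{equation}\label{cumulants}
|u_j(p)|\le C\,\tau(p)^{j/2},\qquad p\in\PP_n,\quad j=2,\dots,n.
\end{equation}
We call $p\in\PP_n$ {\it $\ep$-Gaussian} if
\[
|u_j(p)|\le\ep\,\tau(p)^{j/2},\qquad j=3,\dots,n.
\]
For $\ep>0$, the set of $\ep$-Gaussian polynomials contains a neighborhood of
$h_1$ and is invariant under shifts and dilations of the roots.

\begin{theorem}\label{near}
There exists $\ep>0$, depending only on $n$, with the following property. Let
$p,q\in\PP_n$, where $p$ is $\ep$-Gaussian. Assume that $q$ is $\ep$-Gaussian
or that $\tau(q)\le\ep\,\tau(p)$. Then \eqref{conj} holds for every Horn triple
and every $r\in\PP_n$.
\end{theorem}

The proof occupies Sections \ref{estimates} and \ref{near proof}.

\begin{rem}
Proposition \ref{strict} and continuity alone do not give the theorem. The
difference between the two sides of \eqref{conj} can tend to zero when the
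roots of $r$ split into distant groups, or when $\tau(q)/\tau(p)\to0$. Our
treatment of these limits uses compactness and gives no explicit value of
$\ep$.
\end{rem}

If $\tau(p)=0$ or $\tau(q)=0$, then one of the convolutions is a shift, and
\eqref{conj} follows from Lemma \ref{triples}. Note also that $(I,K,J)$ is a
Horn triple together with $(I,J,K)$, so the roles of $p$ and $q$ can be
exchanged.

\subsection{Convolution powers}
Let $p^{\bp M}$ be the convolution of $M$ copies of $p$. Say that the
conjecture {\it holds for a pair} $(p,q)$ if \eqref{conj} holds for all Horn
triples and all $r\in\PP_n$.

\begin{cor}\label{powers}
There exists $N_0$, depending only on $n$, such that the conjecture holds for
$(p^{\bp M},q^{\bp N})$ whenever $p,q\in\PP_n$ and $M,N\ge N_0$. For fixed
$p,q\in\PP_n$, it holds for $(p^{\bp M},q^{\bp N})$ for all but finitely many
pairs of positive integers $M,N$.
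\end{cor}
\begin{proof}
By \eqref{cumulants} and additivity of cumulants, $p^{\bp M}$ is
$CM^{-1/2}$-Gaussian. So the first statement follows from Theorem \ref{near}.
For the second one we may assume $\tau(p),\tau(q)>0$. If $N<N_0$ and $M$ is
large enough, then $p^{\bp M}$ is $\ep$-Gaussian and
$N\tau(q)\le\ep M\tau(p)$, so Theorem \ref{near} applies again. The case
$M<N_0$ is symmetric.
\end{proof}

\subsection{Estimates for roots}\label{estimates}
We use three known properties of the convolution. Let $p,q,r\in\PP_n$.
\begin{enumerate}
\item[(a)] The convolution with $p$ preserves real-rootedness of polynomials of
degree at most $n$, see \cite{W}.
\item[(b)] We have $\la_n(p)\le\la_i(p\bp r)-\la_i(r)\le\la_1(p)$ for all $i$,
see \cite[Section 1.1]{LR}.
\item[(c)] If $p,q$ are centered and $\la_{[k]}(p)\le\la_{[k]}(q)$ for all $k$,
then $\la_{[k]}(p\bp r)\le\la_{[k]}(q\bp r)$ for all $k$, see \cite{BB} and
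\cite[Section 1.1]{LR}.
\end{enumerate}
For a centered $p$, property (b) implies
\begin{equation}\label{shift}
|\la_i(p\bp r)-\la_i(r)|\le n\sqrt{\tau(p)}.
\end{equation}

For $f\in\PP_n$ and $0<k<n$, set $d_k(f)=\la_k(f)-\la_{k+1}(f)$, and let
$\mesh f=\min_kd_k(f)$. The next lemma is a known form of a theorem of
M.~Riesz. We recall the argument.

\begin{lem}\label{mesh}
For $p,r\in\PP_n$, we have $\mesh(p\bp r)\ge\mesh p$.
\end{lem}
\begin{proof}
By the Hermite--Kakeya theorem \cite[Section 6.3]{RS}, the roots of two
elements of $\PP_n$ weakly interlace if and only if all nonzero real linear
combinations of these polynomials are real-rooted. Let $0<\delta<\mesh p$ and
$f=p\bp r$. The roots of $p(z)$ and $p(z-\delta)$ interlace. By (a), so do the
roots of $f(z)$ and $f(z-\delta)$. This means that $\mesh f\ge\delta$.
\end{proof}

The roots of $h_1$ are simple. Hence for all sufficiently small $\ep$, all
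$\ep$-Gaussian $p$ and all $r\in\PP_n$,
\begin{equation}\label{gaps}
\mesh(p\bp r)\ge c\sqrt{\tau(p)}.
\end{equation}

\begin{lem}\label{lower}
Let $q,r\in\PP_n$, where $q$ is centered and $b=\tau(q)>0$. Then for $0<k<n$,
\[
\la_{[k]}(q\bp r)-\la_{[k]}(r)\ \ge\ \frac{c\,b}{d_k(r)+\sqrt b}\,.
\]
\end{lem}
\begin{proof}
A nonzero vector $x\in\CC$ with zero sum satisfies $x_{[m]}>0$ for $0<m<n$. By
compactness and homogeneity, $\la_{[m]}(q)\ge c\sqrt b$ for these $m$. So there
is $\gamma>0$, depending only on $n$, such that
$\la_{[m]}(q)\ge\la_{[m]}(h_{\gamma b})$ for all $m$. By (c), it is enough to
estimate $\la_{[k]}(H_{\gamma b}r)-\la_{[k]}(r)$. Let $x(t)=\la(H_tr)$. For
$0<t\le\gamma b$, formulas \eqref{velocity} and \eqref{shift} give
\[
\dot x_{[k]}=\sum_{i\le k<j}\frac1{x_i-x_j}\ \ge\ \frac1{x_k-x_{k+1}}
\ \ge\ \frac1{d_k(r)+2n\sqrt{\gamma b}}\,.
\]
It remains to integrate over $t$.
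\end{proof}

Let $f\in\PP_n$ have simple roots and let $0<k<n$. For $2\le i,j\le n$ define
\[
G_{ij}(f)=\frac{\pr^2}{\pr\alpha\,\pr\beta}\,
\la_{[k]}\bigl(\exp(\alpha\pr^i+\beta\pr^j)f\bigr)\Big|_{\alpha=\beta=0}.
\]
These numbers are controlled by the $k$-th gap alone.

\begin{lem}\label{hessian}
Let $d=d_k(f)$. Then $G_{22}(f)\le-8d^{-3}$ and $|G_{ij}(f)|\le Cd^{1-i-j}$.
\end{lem}
\begin{proof}
Let $x=\la(f)$. We have $\exp(\alpha\pr^2)=H_{-2\alpha}$, and
\eqref{acceleration} is valid as long as the roots are simple. Hence
\[
G_{22}(f)=-8\sum_{l\le k<m}(x_l-x_m)^{-3}\le-8d^{-3}.
\]
Take a contour which surrounds $x_1,\dots,x_k$ and no other roots. For
$\tilde f\in\PP_n$ close to $f$,
\[
\la_{[k]}(\tilde f)-\la_{[k]}(f)=
-\frac1{2\pi\sqrt{-1}}\oint\log(\tilde f/f)\,dz.
\]
Therefore
\[
G_{ij}(f)=-\frac1{2\pi\sqrt{-1}}\oint
\Bigl(\frac{f^{(i+j)}}f-\frac{f^{(i)}f^{(j)}}{f^2}\Bigr)dz.
\]
The integrand is $O(|z|^{-4})$ at infinity, so the contour can be replaced by
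the vertical line through $(x_k+x_{k+1})/2$. The point of this line with
imaginary part $y$ is at distance at least $\rho=(d^2/4+y^2)^{1/2}$ from every
root. At that point $|f^{(m)}/f|\le(n/\rho)^m$ for all $m$. Thus
$|G_{ij}(f)|\le C\int_\R\rho^{-i-j}dy\le Cd^{1-i-j}$.
\end{proof}

\subsection{Proof of Theorem \ref{near}}\label{near proof}
Write
\[
P=\la(p\bp r),\qquad Q=\la(q\bp r),\qquad R=\la(r),\qquad S=\la(p\bp q\bp r),
\]
and $\Psi=P_J+Q_K-S_I-R_I$.

Suppose that the theorem is false. Then there is a sequence of numbers
$\ep\to0$ and of polynomials $p,q,r$ satisfying the assumptions, for which
$\Psi<0$. We omit the index of the sequence. All limits below are taken along
the sequence, and all estimates are asserted for its sufficiently late terms.

After passing to a subsequence, the triple $(I,J,K)$ is fixed, and the same one
of the two assumptions on $q$ holds for all terms. We have $0<k<n$ for $k=|I|$,
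and $\tau(p),\tau(q)>0$. If $q$ is $\ep$-Gaussian, we may assume by symmetry
that $\tau(q)\le\tau(p)$. Shifts of $p$ and $q$ do not change $\Psi$, and a
common dilation of $p,q,r$ multiplies it by a positive number. So we may assume
that $p,q$ are centered and
\[
\tau(p)=1,\qquad \tau(q)=b\le1.
\]
Passing to a subsequence once more, we assume that $b\to b_0\in[0,1]$ and that
each gap $d_m(r)$ has a limit $D_m\in[0,\infty]$. If $b_0>0$, then $q$ is
$\ep$-Gaussian.

Set $u_j=u_j(p)$ and $v_j=u_j(q)$, so that $u_2=-1/2$ and $v_2=-b/2$. For
$s,t\in[0,1]$, let
\[
f_{s,t}=\exp\Bigl(\sum_{j=2}^n(u_js^j+v_jt^j)\,\pr^j\Bigr)r.
\]
This is the convolution of $r$ with the polynomials whose root vectors are
$s\la(p)$ and $t\la(q)$. Thus $f_{s,t}\in\PP_n$, and by \eqref{gaps},
\begin{equation}\label{cs}
\mesh f_{s,t}\ge cs.
\end{equation}
In particular, the roots of $f_{s,t}$ are smooth in $(s,t)$ for $s>0$.

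We reach a contradiction in each of three cases.

\medskip\noindent
{\it Case 1: $I=J=K=[k]$, and $b_0>0$ or $D_k>0$.}

Let $\phi(s,t)=\la_{[k]}(f_{s,t})$ and $d=d_k(f_{s,t})$. We claim that there
are numbers $\delta\to0$, independent of $s,t$, such that
\begin{equation}\label{small}
|u_j|\,s^{j-2}\le\delta\,d^{j-2},\qquad
|v_j|\,t^{j-2}\le\delta\,b\,d^{j-2},\qquad j=3,\dots,n.
\end{equation}
The first estimate follows from $|u_j|\le\ep$ and \eqref{cs}. If $b_0>0$, the
second one follows in the same way from $|v_j|\le\ep b^{j/2}$ and
$d\ge ct\sqrt b$, see \eqref{gaps}. Let $b_0=0$ and $D_k>0$. By \eqref{cs} and
\eqref{shift},
\[
d\ \ge\ \max\bigl(cs,\ d_k(r)-2ns-2n\sqrt b\,\bigr).
\]
So $d$ is bounded away from zero, uniformly in $s,t$ and along the sequence.
At the same time $|v_j|/b\le C\sqrt b\to0$ by \eqref{cumulants}. This proves
\eqref{small}.

By the chain rule, for $s>0$,
\[
\frac{\pr^2\phi}{\pr s\,\pr t}
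=\sum_{i,j=2}^n ij\,u_iv_j\,s^{i-1}t^{j-1}\,G_{ij}(f_{s,t}).
\]
By Lemma \ref{hessian}, the term with $i=j=2$ is at most $-8bst\,d^{-3}$. By
the same lemma and \eqref{small}, every other term has absolute value at most
$C\delta\,bst\,d^{-3}$. Hence the mixed derivative is nonpositive. Since $\phi$
is continuous on $[0,1]^2$, we get
\[
\Psi=\phi(1,0)+\phi(0,1)-\phi(1,1)-\phi(0,0)\ge0.
\]

\medskip\noindent
{\it Case 2: $b_0=0$, and Case 1 does not apply.}

Let $f=f_{1,t}$ and $x=\la(f)$. Then
\[
\frac{dx_i}{dt}=-\sum_{j=2}^njv_jt^{j-1}\,\frac{f^{(j)}(x_i)}{f'(x_i)}\,.
\]
The ratio $f^{(j)}(x_i)/f'(x_i)$ is $j!$ times the elementary symmetric
function of degree $j-1$ in the numbers $1/(x_i-x_l)$, $l\ne i$. It is bounded
by \eqref{cs}. Since $|v_j|\le Cb$, we obtain
\begin{equation}\label{SP}
|S_i-P_i|\le Cb,\qquad i=1,\dots,n.
\end{equation}

Suppose that $J\ne I$. By Lemma \ref{triples} and \eqref{cs},
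\[
P_J-P_I=\sum_{m=1}^{n-1}\bigl(|J\cap[m]|-|I\cap[m]|\bigr)(P_m-P_{m+1})\ge c.
\]
Also $Q_K\ge Q_I\ge R_I-C\sqrt b$ by \eqref{shift}. Hence
$\Psi\ge c-C\sqrt b-Cb>0$.

Suppose that $J=I$. Then $K=[k]$ by Lemma \ref{triples}. Lemma \ref{lower} and
\eqref{SP} give
\[
\Psi\ \ge\ \frac{c\,b}{d_k(r)+\sqrt b}+(R_{[k]}-R_I)-Cb,
\]
where the first two terms are nonnegative. If $D_k=0$, the first term exceeds
$Cb$. If $D_k>0$, then $I\ne[k]$, because Case 1 does not apply. Then the
second term is at least $d_k(r)$, which exceeds $Cb$. In both situations
$\Psi>0$.

\medskip\noindent
{\it Case 3: $b_0>0$, and Case 1 does not apply.}

By Lemma \ref{triples}(iii), the sets $I,J,K$ are not all equal. Cut $[n]$
between $m$ and $m+1$ whenever $D_m=\infty$, and call the resulting intervals
{\it blocks}.

By \eqref{shift}, the number $\Psi$ differs by a bounded amount from
\[
R_J+R_K-2R_I=\sum_{m=1}^{n-1}
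\bigl(|J\cap[m]|+|K\cap[m]|-2|I\cap[m]|\bigr)\,d_m(r).
\]
Since $\Psi<0$, Lemma \ref{triples}(ii) forces
$|I\cap[m]|=|J\cap[m]|=|K\cap[m]|$ whenever $D_m=\infty$. So for every block
$B$, the sets $I\cap B$, $J\cap B$, $K\cap B$ have the same cardinality.

Under the increasing identification of $B$ with $\{1,\dots,|B|\}$, these three
sets form a Horn triple. Indeed, let $X,Y$ be Hermitian matrices indexed by
$B$. Extend both to block diagonal $n\times n$ matrices, using the scalar $L$
for the indices before $B$ and the scalar $-L$ for the indices after $B$. For
large $L$, the terms containing $L$ cancel in \eqref{horn}, and the required
inequality for $X,Y$ remains.

Fix a block $B$ and an index $i\in B$. The polynomials
\[
r(z+R_i)\Big/\prod_{l\notin B}(R_i-R_l)
\]
converge coefficientwise to a polynomial $r_B\in\PP_{|B|}$. On polynomials of
degree at most $n$, the convolutions with $p$ and $q$ converge to $H_1$ and
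$H_{b_0}$, and they commute with shifts. Hence $p\bp r$, $q\bp r$ and
$p\bp q\bp r$, shifted and normalized in the same way, converge to $H_1r_B$,
$H_{b_0}r_B$ and $H_{1+b_0}r_B$.

By \eqref{shift}, the numbers $P_l-R_i$ are bounded for $l\in B$ and tend to
infinity in absolute value for $l\notin B$. Therefore $(P_l-R_i)_{l\in B}$
converges to $\la(H_1r_B)$. The same argument applies to $Q,R,S$. The shift by
$R_i$ cancels in $\Psi$, since the three sets meet $B$ in the same number of
elements. Indexing the roots of the limit polynomials by $B$, we conclude that
$\Psi$ converges to the sum over all blocks of
\[
\la_{J\cap B}(H_1r_B)+\la_{K\cap B}(H_{b_0}r_B)
-\la_{I\cap B}(H_{1+b_0}r_B)-\la_{I\cap B}(r_B).
\]
This number is zero if $I\cap B$ is empty or equals $B$. Otherwise it is
positive, by Proposition \ref{strict} in degree $|B|$. The latter happens for
at least one block, because $I,J,K$ are not all equal. Thus $\Psi$ has a
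positive limit, contrary to $\Psi<0$. Theorem \ref{near} is proved. \qed

\end{document}
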